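\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\tyR}{\mathsf R}
\newcommand{\PCF}{\ensuremath{\mathsf{PCF}_{\mathsf R}}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\ite}[3]{\mathsf{if}(#1,#2,#3)}
\newcommand{\pto}{\rightharpoonup}
\newcommand{\reds}{\to^{*}}
\newcommand{\AD}{\mathbf D}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Fail}{Fail}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\intr}{int}
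\DeclareMathOperator{\bor}{bor}

\title{Automatic Differentiation in PCF with Arbitrary Primitives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine for which primitive functions automatic differentiation (AD) is correct in PCF with real numbers, in forward and reverse mode. Almost-everywhere correctness was known for primitives that are piecewise analytic, or whose composites have negligible zero sets. We remove these assumptions and obtain a bound finer than measure zero. For a class of primitives containing all differentiable, convex and semismooth functions, and closed under countable case distinctions, the errors of AD lie on countably many Lipschitz hypersurfaces. In particular, a program of one variable has countably many errors. This class is exact: a Borel primitive outside it, together with $C^1$ functions and one conditional, makes AD fail on a Cantor set. We also find the exact condition for the errors to have measure zero, for Borel libraries containing the conservative primitives of Bolte and Pauwels. Finally, for constants, addition and multiplication, we characterize the sets on which AD can be made to fail.
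\end{abstract}

\section{Introduction}

Automatic differentiation (AD) turns a program $M$, computing a partial function $\sem M:\R^n\pto\R$, into a program $\grad(M)$ meant to compute $\nabla\sem M$. It does so by attaching a derivative to each primitive function and propagating these derivatives with the chain rule. Modern frameworks apply this recipe to programs with conditionals, recursion and higher-order functions, and they let users register new primitives with derivatives of their choice. It is therefore natural to ask which primitives may safely be registered.

Some errors occur whatever the answer. The program
\[
\mathsf{SillyId}\quad:=\quad\mathsf{if}\ x=0\ \mathsf{then}\ 0\ \mathsf{else}\ x
\]
computes the identity, but AD differentiates the branch that is taken and returns $0$ at $0$. Write $\Fail(M)$ for the set of points at which $\sem M$ is differentiable and AD does not return its gradient. Mazza and Pagani \cite{MP} proved that this set has measure zero for every program of \PCF, a higher-order Turing-complete language with real numbers, provided that the primitives are \emph{admissible}. This means that each of their composites is continuous and vanishes either identically or on a null set. More precisely, they showed that $\Fail(M)$ is a \emph{quasivariety}, that is, it is covered by countably many of these null zero sets. Huot, Lew, Mansinghka and Staton \cite{HLMS} later obtained the measure-zero bound for piecewise analytic primitives.

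Both results rest on the fact that, near almost every input, the program follows a single smooth formula. This already fails for $C^\infty$ primitives. If $\kappa\geq0$ is smooth and vanishes exactly on a Cantor set $K$ of positive measure, then the test $\kappa(x)\leq0$ takes both outcomes near every point of $K$. Such a $\kappa$ is neither admissible nor piecewise analytic. We will see that unary programs using $\kappa$ nevertheless have only countably many errors.

Call a subset of $\R^n$ \emph{thin} if, for every $\eps>0$, it is covered by countably many graphs of $\eps$-Lipschitz functions over hyperplanes. Thin sets are null, meager and of Hausdorff dimension at most $n-1$. The thin subsets of $\R$ are the countable ones. We study two properties of a library of primitives:
\begin{itemize}
\item[(i)] \textbf{thin soundness:} $\Fail(M)$ is thin for every program $M$;
\item[(ii)] \textbf{ae-soundness:} $\Fail(M)$ is null for every program $M$.
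\end{itemize}
Our main result characterizes each property by a condition on individual primitives.

For (i), the condition is that the primitive $f$ and its declared gradient $v$ be \emph{$\sigma$-regular}: for every $\eps>0$, the domain of $f$ is a countable union of sets within which
\[
|f(y)-f(x)-v(x)\cdot(y-x)|\leq\eps|y-x|.
\]
This holds for differentiable functions with their gradients, for convex functions with any choice of subgradients, and for anything assembled from countably many such pieces. Theorem~\ref{th:thin} states that $\sigma$-regular primitives guarantee (i). Theorem~\ref{th:cantor} is the converse. It implies that the Borel $\sigma$-regular primitives form the \emph{largest} Borel library that contains the $C^1$ functions and satisfies (i).

For (ii), the condition is a weak chain rule along $C^1$ curves, which we call \emph{curve-regularity}. Theorem~\ref{th:null} states that it guarantees (ii), and that AD then computes the approximate gradient at almost every input where the program terminates. By Theorem~\ref{th:fat}, the Borel curve-regular primitives form the \emph{largest} Borel library that contains the conservative primitives of \cite{BP} and satisfies (ii).

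The soundness proofs decompose a program into countably many straight-line expressions and make no use of the shape of the region where each expression applies. The converse for (i) requires a different idea. A dichotomy from descriptive set theory turns the failure of $\sigma$-regularity into a Cantor set on which the declared gradient is uniformly wrong. We then pass a $C^1$ curve through part of that set, parametrized so that the error becomes visible to a program.

Our decomposition also yields the quasivariety bound of \cite{MP} (Proposition~\ref{prop:border}). For polynomial primitives, Theorem~\ref{th:minimal} turns that bound into an equivalence.

\paragraph{Related work.}
The errors caused by conditionals are classical \cite{BF}, and the first almost-everywhere theorem, for an imperative language with arithmetic primitives, is due to Joss \cite{Joss}. Lee, Yu, Rival and Yang \cite{LYRY} introduced functions that are piecewise analytic under analytic partition (PAP), with their intensional derivatives. They also showed that almost-everywhere differentiability of the primitives does not suffice. For higher-order recursive languages with total conditionals, the strongest theorems we know are those of \cite{MP} and \cite{HLMS}; see also \cite{LNV}. The primitives of these papers are $\sigma$-regular.\footnote{We read the hypotheses of \cite{MP} as including differentiability of the primitives on their domains, which the soundness of AD for simply-typed terms invoked there requires. For instance, no value for the derivative of the cube root at $0$ makes AD correct on $\sqrt[3]{x^3}$ at $0$.} In the analytic case, a dimension bound may already be read off from the structure of analytic zero sets. Theorem~\ref{th:thin} shows that it does not depend on analyticity.

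A second line of work treats locally Lipschitz functions. Bolte and Pauwels \cite{BP} defined conservative fields through a chain rule along curves. They proved almost-everywhere correctness for straight-line programs, with an exceptional set of lower dimension in the o-minimal case; finite branching is treated in \cite{BP2}. Murat and Trombetti \cite{MT} proved a chain rule for Lipschitz functions made of finitely many $C^1$ pieces on arbitrary Borel sets. Despr\'es \cite{Des} applied it to AD, and Traor\'e \cite{Tra} recently showed that the resulting gradients are selections of conservative fields. Curve-regularity is a relaxation of conservativity, and Theorem~\ref{th:null} builds on the observation of \cite{MT} that the shape of the pieces is irrelevant along a curve. The relaxation is needed because \PCF\ programs may be partial and discontinuous, with infinitely many branches.

All these conditions on primitives are sufficient ones. We know of no earlier converse for AD, although Leoni and Morini \cite{LM} give an exact condition for the chain rule in Sobolev spaces.

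Several of our tools are borrowed. Our traces play the role of those of \cite{MP}, but are defined by symbolic execution, as in \cite{MOPW} and in the path decomposition of \cite{BSS}. Splitting a differentiable function into countably many Lipschitz pieces is standard \cite[\S3.1]{Fed}. The dichotomy is Feng's \cite{Feng}, and Lemma~\ref{lem:restrict} is a version of known results on differentiable restrictions \cite{BCW,Lac}.

\paragraph{Contents of the paper.}
Sect.~\ref{s:pcf} presents the language, the AD transformations and the two classes of primitives. Sect.~\ref{s:sound} proves the soundness theorems and Sect.~\ref{s:unsound} their converses. Sect.~\ref{s:disc} discusses sharpness and scope. The lemmas of Sect.~\ref{s:prim} and Sect.~\ref{s:unsound} are proved in Appendices~\ref{a:prim} and~\ref{a:unsound}.

\paragraph{Notations.}
For $f:\R^n\pto\R$, we write $\dom f$ for its domain and $\dd(f)$ for the set of interior points of $\dom f$ at which $f$ is differentiable. The norm $|\cdot|$ is Euclidean, and ``null'' refers to Lebesgue measure. We set $\bor X:=X\setminus\intr X$. A \emph{Cantor set} is a set homeomorphic to $\{0,1\}^{\mathbb N}$. We use four classical facts.
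\begin{itemize}
\item[(F1)] If $u$ is locally absolutely continuous on an interval, there is a countable $G\subseteq C^1(\R)$ such that, for almost every $t$, some $g\in G$ satisfies $g(t)=u(t)$ and $g'(t)=u'(t)$ \cite[3.1.16]{Fed}.
\item[(F2)] Let $f:\R^n\to\R$ be measurable. Its approximate partial derivatives are measurable functions on measurable sets. At almost every point where all of them exist, they form the approximate gradient of $f$ \cite[3.1.4]{Fed}. (An \emph{approximate} derivative at $x$ is a derivative along a set of density one at $x$.)
\item[(F3)] Let $K\subseteq\R$ be compact and $u,p:K\to\R^k$, with $p$ continuous. Suppose that $\frac{u(t)-u(s)}{t-s}-p(s)$ tends to $0$ uniformly as $|t-s|\to0$ in $K$. Then $u$ extends to a $C^1$ map on $\R$ \cite{Whi}.
\item[(F4)] Every closed $K\subseteq\R$ is the zero set of a $C^\infty$ function $\kappa_K\geq0$.
\end{itemize}

\section{PCF with Real Numbers}\label{s:pcf}

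\subsection{Terms and Semantics}

We use the language \PCF\ of \cite{MP}. Its types and terms are
\begin{align*}
A,B&::=\tyR\mid A\to B\mid A_1\times\dots\times A_k,\\
M,N,P&::=x\mid c\mid\phi(M_1,\dots,M_k)\mid\lambda x.M\mid MN\mid\tup{M_1,\dots,M_k}\mid\pi_iM\\
&\qquad\mid\ite PMN\mid\mathsf{fix}\,f.M,
\end{align*}
with the usual simple typing rules, guards of type $\tyR$ and fixpoints at arrow types. There is a numeral $c$ for every real number. Each function symbol $\phi$ of arity $k\geq1$ denotes a function $\sem\phi:\R^k\pto\R$. Reduction is the closure under all contexts of the \emph{structural rules}
\[
(\lambda x.M)N\to M\{N/x\},\qquad \pi_i\tup{M_1,\dots,M_k}\to M_i,\qquad \mathsf{fix}\,f.M\to M\{\lambda x.(\mathsf{fix}\,f.M)x/f\}
\]
and of the rules
\[
\phi(c_1,\dots,c_k)\to\sem\phi(c_1,\dots,c_k)\ \text{ if defined},\qquad
\ite cMN\to\begin{cases}M&\text{if }c\leq0,\\N&\text{if }c>0.\end{cases}
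\]
Reduction is confluent \cite[Sect.~2.1]{MP}.

A \emph{primitive} is a symbol $\phi$ of arity $k$ equipped with symbols $\partial_1\phi,\dots,\partial_k\phi$ that are defined wherever $\phi$ is. They determine its \emph{declared gradient} $D\phi:\dom\sem\phi\to\R^k$. We assume no relation between $D\phi$ and $\sem\phi$, and the $\partial_i\phi$ need not be primitives themselves. A \emph{library} is a set of primitives containing addition and multiplication. These two, and any $C^1$ function used as a primitive, carry their true gradients unless we say otherwise.

A \emph{program} of arity $n\geq1$ is a term $x_1^\tyR,\dots,x_n^\tyR\vdash M:\tyR$ whose function symbols are primitives. For $r\in\R^n$, we set $\sem M(r):=c$ if $M\{r/x\}\reds c$, and leave $\sem M(r)$ undefined if there is no such numeral. We abbreviate $\dom\sem M$ and $\dd(\sem M)$ to $\dom M$ and $\dd(M)$. An \emph{expression} is a program built only from variables, numerals and primitives. It denotes the evident composite of partial functions.

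\subsection{Automatic Differentiation}

We write $\AD$ for either transformation of \cite{MP}. On types, $\AD(\tyR)$ is $\tyR\times\tyR^n$ in forward mode and $\tyR\times(\tyR\to\tyR^n)$ in reverse mode, and $\AD$ commutes with products and arrows. On terms it commutes with every construct, except that
\begin{align*}
\AD(\ite PMN)&:=\ite{\pi_1\AD(P)}{\AD(M)}{\AD(N)},\\
\AD(\phi(M_1,\dots,M_k))&:=(\lambda z_1\dots\lambda z_k.\tup{\phi(\pi_1z),T_\phi})\,\AD(M_1)\cdots\AD(M_k).
\end{align*}
Here $\pi_1z$ abbreviates $\pi_1z_1,\dots,\pi_1z_k$, and
\[
T_\phi:=\sum_{i=1}^k\partial_i\phi(\pi_1z)\cdot\pi_2z_i\ \text{ (forward)},\qquad
T_\phi:=\lambda a.\sum_{i=1}^k\pi_2z_i\,(\partial_i\phi(\pi_1z)\cdot a)\ \text{ (reverse)}.
\]
Operations on $\tyR^n$ are componentwise, and numerals are treated as the case $k=0$.

Let $\iota_i:=\lambda a.\tup{0,\dots,a,\dots,0}$, with $a$ in position $i$. Let $\theta_r$ be the substitution sending $x_i$ to $\tup{r_i,\iota_i1}$ in forward mode and to $\tup{r_i,\iota_i}$ in reverse mode. The term $\grad(M)(r)$ is $\pi_2(\AD(M)\theta_r)$ in forward mode and $(\pi_2(\AD(M)\theta_r))\,1$ in reverse mode. We set
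\[
\Fail(M):=\{r\in\dd(M)\mid\grad(M)(r)\text{ does not reduce to }\nabla\sem M(r)\}.
\]

For an expression $e$, define $\delta e:\dom e\to\R^n$ by the formal chain rule: $\delta x_i$ is the $i$-th basis vector, $\delta c:=0$, and
\[
\delta\bigl(\phi(e_1,\dots,e_k)\bigr)(r):=\sum_{i=1}^k\sem{\partial_i\phi}\bigl(\sem{e_1}(r),\dots,\sem{e_k}(r)\bigr)\,\delta e_i(r).
\]

\begin{lemma}[expressions]\label{lem:expr}
If $r\in\dom e$, then $\pi_1(\AD(e)\theta_r)\reds\sem e(r)$ and $\grad(e)(r)\reds\delta e(r)$.
\end{lemma}
\begin{proof}
We show by induction that $\AD(e)\theta_r\reds\tup{\sem e(r),u}$, where $u\reds\delta e(r)$ in forward mode, and $u\,c\reds c\,\delta e(r)$ for every numeral $c$ in reverse mode. Variables and numerals are immediate.

For $e=\phi(e_1,\dots,e_k)$, reduce the arguments to $\tup{q_i,u_i}$ and substitute them for the $z_i$. The first component reduces to $\sem\phi(q)$. With $d_i:=\sem{\partial_i\phi}(q)$, the second reduces to $\sum_id_i\cdot u_i$ or to $\lambda a.\sum_iu_i(d_i\cdot a)$. The induction hypothesis on the $u_i$ gives the claim.
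\end{proof}

\subsection{Primitive Functions and Regularity}\label{s:prim}

A \emph{pair} on $\R^n$ consists of functions $f:\R^n\pto\R$ and $v:\dom f\to\R^n$. It is \emph{Borel} if $\dom f$, $f$ and $v$ are. A primitive $\phi$ is said to have a property when the pair $(\sem\phi,D\phi)$ has it.

We need two operations. Given a pair $(f,v)$ on $\R^k$ and pairs $(f_1,w_1),\dots,(f_k,w_k)$ on $\R^n$, their \emph{composite} is $(f\circ F,\sum_i(v_i\circ F)\,w_i)$, where $F=(f_1,\dots,f_k)$ and the $v_i$ are the components of $v$. A pair $(f,v)$ is \emph{glued} from a countable family of pairs if, for every $x\in\dom f$, some member $(g,w)$ of the family satisfies $g(x)=f(x)$ and $w(x)=v(x)$. Restriction to a subset is a special case of gluing.

\begin{definition}[$\sigma$-regularity]
Given a pair $(f,v)$, let $E(x,y):=f(y)-f(x)-v(x)\cdot(y-x)$. An \emph{$\eps$-piece} is a set $A\subseteq\dom f$ such that $|E(x,y)|\leq\eps|y-x|$ for all $x,y\in A$. The pair is \emph{$\sigma$-regular} if, for every $\eps>0$, its domain is a countable union of $\eps$-pieces.
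\end{definition}

\begin{definition}[curve-regularity]
A pair $(f,v)$ on $\R^n$ is \emph{curve-regular} if, for every $C^1$ map $\gamma:\R\to\R^n$, there is a countable $G\subseteq C^1(\R)$ such that, for almost every $t\in\gamma^{-1}(\dom f)$, some $g\in G$ satisfies
\begin{equation}\label{eq:curve}
f(\gamma(t))=g(t)\qquad\text{and}\qquad v(\gamma(t))\cdot\gamma'(t)=g'(t).
\end{equation}
\end{definition}

\begin{definition}[thin set]
An \emph{$\eps$-Lipschitz hypersurface} of $\R^n$ is a set $\{z+h(z)\nu\mid z\in\nu^\perp\}$, where $\nu$ is a unit vector and $h:\nu^\perp\to\R$ is $\eps$-Lipschitz. A set is \emph{thin} if, for every $\eps>0$, it is covered by countably many $\eps$-Lipschitz hypersurfaces.
\end{definition}

A Lipschitz hypersurface is closed and nowhere dense, and has $\sigma$-finite $(n-1)$-dimensional Hausdorff measure. For $n=1$ it is a point. This gives the properties of thin sets listed in the Introduction.

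\begin{lemma}[closure]\label{lem:closure}
The $\sigma$-regular pairs are closed under composition and gluing, and so are the curve-regular pairs.
\end{lemma}

\begin{lemma}[uniqueness]\label{lem:unique}
If $(f,v)$ and $(f,w)$ are $\sigma$-regular, then $\{x\mid v(x)\neq w(x)\}$ is thin.
\end{lemma}

\begin{lemma}[pointwise criteria]\label{lem:point}
A pair $(f,v)$ is $\sigma$-regular if every $x\in\dom f$ satisfies at least one of the following, as $y\to x$ within $\dom f$:
\[
\text{\upshape(a) }E(x,y)\geq-o(|y-x|),\qquad
\text{\upshape(b) }E(x,y)\leq o(|y-x|),\qquad
\text{\upshape(c) }E(y,x)=o(|y-x|).
\]
In particular, $(f|_{\dd(f)},\nabla f)$ is $\sigma$-regular for every $f:\R^n\pto\R$.
\end{lemma}

Condition (a) covers convex functions with any selection of subgradients, and (b) covers concave functions. Condition (c) is the estimate defining semismooth derivatives, which holds for all semialgebraic conservative fields \cite{DD}. A PAP function with an intensional derivative \cite{LYRY} is by definition glued from analytic functions with their gradients, so it is $\sigma$-regular. The same goes for the piecewise $C^1$ functions of \cite{MT,Des,Tra}.

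Following \cite{BP}, a \emph{conservative field} for a locally Lipschitz $f:\R^n\to\R$ is a locally bounded set-valued map $\mathcal D$, with closed graph and nonempty values, satisfying the following chain rule. For every absolutely continuous $\gamma:[0,1]\to\R^n$ and almost every $t$, we have $(f\circ\gamma)'(t)=w\cdot\gamma'(t)$ for all $w\in\mathcal D(\gamma(t))$. We call a pair $(f,v)$ \emph{conservative} if $v$ is a Borel selection of such a field. Every $C^1$ function with its gradient is an example.

\begin{lemma}[inclusions]\label{lem:incl}
Both $\sigma$-regular pairs and conservative pairs are curve-regular.
\end{lemma}

The two regularity notions differ. Let $C$ be the middle-thirds set. The pair $(0,1_C)$ is not $\sigma$-regular, by Lemma~\ref{lem:unique}. It is curve-regular, because a $C^1$ map $\gamma:\R\to\R$ is locally bi-Lipschitz where $\gamma'\neq0$, so that $\gamma'=0$ almost everywhere on $\gamma^{-1}(C)$.

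\section{Soundness of AD}\label{s:sound}

We first show that a program and its AD output are glued from countably many expressions. This requires no hypothesis on the primitives. The soundness theorems then follow from Sect.~\ref{s:prim}.

\subsection{Traces}

Fix a program $M$ of arity $n$. Let $\mathcal E(M)$ be the countable set of expressions built from $x_1,\dots,x_n$ and from the numerals and primitives occurring in $M$. A \emph{marked term} is formed like an ordinary term, but in place of numerals it has constants $[e]$ of type $\tyR$, for $e\in\mathcal E(M)$. Let $M^\circ$ be obtained from $M$ by replacing each free $x_i$ with $[x_i]$ and each numeral $c$ with $[c]$.

A \emph{marked step} applies, in any context, either a structural rule or one of the following rules. Each of the latter carries a condition on $r\in\R^n$:
\begin{align*}
\phi([e_1],\dots,[e_k])&\rightsquigarrow[\phi(e_1,\dots,e_k)]&&\text{with condition }r\in\dom\phi(e_1,\dots,e_k),\\
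\ite{[e]}{N_1}{N_2}&\rightsquigarrow N_1&&\text{with condition }\sem e(r)\leq0,\\
\ite{[e]}{N_1}{N_2}&\rightsquigarrow N_2&&\text{with condition }\sem e(r)>0.
\end{align*}
A step is \emph{valid at $r$} if it is structural or its condition holds at $r$.

\begin{definition}[trace]
A \emph{trace} $\tau$ of $M$ is a finite sequence of marked steps from $M^\circ$ to a constant $[e_\tau]$. Its \emph{cell} $C_\tau$ is the set of points at which all its steps are valid.
\end{definition}

Only finitely many steps start from a given marked term, so $M$ has countably many traces.

\begin{proposition}[tracing]\label{prop:trace}
We have $\dom M=\bigcup_\tau C_\tau$. If $r\in C_\tau$, then $\sem M(r)=\sem{e_\tau}(r)$ and, in both modes, $\grad(M)(r)\reds\delta e_\tau(r)$.
\end{proposition}
\begin{proof}
Fix $r$. We consider only marked terms all of whose constants $[e]$ satisfy $r\in\dom e$. The term $M^\circ$ has this property, and steps valid at $r$ preserve it.

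Let $N^\flat$ be the term obtained from $N$ by replacing each $[e]$ with the numeral $\sem e(r)$. This only relabels leaves of the syntax tree, and every numeral of $N^\flat$ comes from a constant of $N$. So the reduction steps from $N^\flat$ are exactly the images of the marked steps from $N$ that are valid at $r$. Since $(M^\circ)^\flat=M\{r/x\}$, this term reduces to $c$ if and only if some trace $\tau$ has $r\in C_\tau$ and $\sem{e_\tau}(r)=c$. This proves the claims about $\dom M$ and $\sem M$.

Next, extend $\AD$ to marked terms by sending $[e]$ to the closed term $\AD(e)\theta_r$, and write $N^\dagger$ for the image of $N$. This translation commutes with substitution, and $(M^\circ)^\dagger=\AD(M)\theta_r$. We claim that $N^\dagger\reds L^\dagger$ whenever $N\rightsquigarrow L$ is valid at $r$. As the translation is compositional, it suffices to check steps at the root.
\begin{itemize}
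\item A structural step is translated into a step of the same kind.
\item The two sides of $\phi([e_1],\dots,[e_k])\rightsquigarrow[\phi(e_1,\dots,e_k)]$ have the same translation.
\item The translation of $\ite{[e]}{N_1}{N_2}$ is $\ite{\pi_1(\AD(e)\theta_r)}{N_1^\dagger}{N_2^\dagger}$. Its guard reduces to $\sem e(r)$ by Lemma~\ref{lem:expr}, so it selects the same branch as the marked step.
\end{itemize}
Hence $r\in C_\tau$ implies $\AD(M)\theta_r\reds\AD(e_\tau)\theta_r$. It follows that $\grad(M)(r)\reds\grad(e_\tau)(r)$, and Lemma~\ref{lem:expr} finishes the proof.
\end{proof}

By confluence, we may define $\delta M:\dom M\to\R^n$ by $\delta M:=\delta e_\tau$ on $C_\tau$. Then, in both modes,
\begin{equation}\label{eq:fail}
\Fail(M)=\{r\in\dd(M)\mid\delta M(r)\neq\nabla\sem M(r)\}.
\end{equation}

\begin{corollary}\label{cor:inherit}
If all primitives of $M$ are $\sigma$-regular (respectively curve-regular, Borel), then so is the pair $(\sem M,\delta M)$.
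\end{corollary}
\begin{proof}
Variables and numerals have all three properties, and composition preserves each of them. So every pair $(\sem e,\delta e)$ with $e\in\mathcal E(M)$ has the property in question. By Proposition~\ref{prop:trace}, $(\sem M,\delta M)$ is glued from these pairs, and Lemma~\ref{lem:closure} settles the first two cases. In the third case, each of the countably many cells is Borel, being defined by finitely many Borel conditions.
\end{proof}

\subsection{AD is Sound outside a Thin Set}

\begin{theorem}[thin soundness]\label{th:thin}
If the primitives of a program $M$ are $\sigma$-regular, then $\Fail(M)$ is thin. In particular, it has $\sigma$-finite $(n-1)$-dimensional Hausdorff measure, and it is countable if $n=1$.
\end{theorem}
\begin{proof}
Let $f$ be the restriction of $\sem M$ to $\dd(M)$. The pair $(f,\delta M|_{\dd(M)})$ is $\sigma$-regular by Corollary~\ref{cor:inherit}, and $(f,\nabla\sem M)$ is $\sigma$-regular by Lemma~\ref{lem:point}. Apply Lemma~\ref{lem:unique} and \eqref{eq:fail}.
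\end{proof}

For differentiable primitives, the errors may also be located in terms of zero sets.

\begin{proposition}\label{prop:border}
Suppose that the primitives of $M$ are differentiable on open domains and carry their true gradients. Then there is a locally closed set $C$ such that
\[
\Fail(M)\subseteq C\subseteq\bigcup_{e\in\mathcal E(M)}\bor\bigl(\sem e^{-1}(0)\bigr).
\]
\end{proposition}
\begin{proof}
Each $\sem e$ is differentiable on an open domain, with gradient $\delta e$. So $\delta M=\nabla\sem M$ on $\intr C_\tau$, and $\Fail(M)$ lies in the locally closed set $C:=\intr(\dom M)\setminus\bigcup_\tau\intr C_\tau$. Suppose that $r\in C_\tau$ belongs to none of the sets $\bor(\sem e^{-1}(0))$. Then each of the finitely many conditions of $\tau$ holds throughout a neighborhood of $r$, so $r\notin C$.
\end{proof}

If $\sem e$ vanishes on its whole domain, then $\bor(\sem e^{-1}(0))$ is empty. For admissible primitives $C$ is therefore a quasivariety, which recovers the main theorem of \cite{MP}.

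\subsection{AD is Sound Almost Everywhere}

With general primitives, $\dd(M)$ may miss a part of $\dom M$ of positive measure. For example, the indicator function of any closed subset of $\R$ is programmable from a smooth primitive. The next theorem describes the output of AD there as well.

\begin{theorem}[ae-soundness]\label{th:null}
Suppose that the primitives of $M$ are Borel and curve-regular. Then, at almost every $r\in\dom M$, the function $\sem M$ is approximately differentiable and $\grad(M)(r)$ reduces to its approximate gradient. In particular, $\Fail(M)$ is null.
\end{theorem}
\begin{proof}
The pair $(\sem M,\delta M)$ is Borel and curve-regular by Corollary~\ref{cor:inherit}. Let $f$ be the extension of $\sem M$ by zero. Fix $i$, let $\gamma$ be a line whose velocity is the $i$-th basis vector, and let $G$ be the countable set given by curve-regularity.

For $g\in G$, the set of $t$ satisfying \eqref{eq:curve} is Borel. At each of its points of density one, hence at almost all of its points, $f\circ\gamma$ has approximate derivative $g'(t)=(\delta M)_i(\gamma(t))$. Let $Z_i$ be the set of points of $\dom M$ at which the $i$-th approximate partial derivative of $f$ is undefined or differs from $(\delta M)_i$. We have shown that $Z_i$ meets every line parallel to the $i$-th axis in a null set. It is measurable by (F2), so it is null by Fubini's theorem.

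By (F2) again, $\delta M$ is the approximate gradient of $f$ almost everywhere on $\dom M$. Almost every point of $\dom M$ is a density point of it, so the first claim follows. On $\dd(M)$ the approximate gradient is the ordinary one, which gives the second.
\end{proof}

\section{Unsoundness of AD}\label{s:unsound}

We now prove the converses. The first one relies on two lemmas, of which the first is due to Feng \cite{Feng}. A set is \emph{independent} for a relation if no two of its points are related.

\begin{lemma}[open graph dichotomy]\label{lem:ogd}
Let $X\subseteq\R^m$ be Borel, and let $H\subseteq X\times X$ be symmetric, irreflexive and relatively open. Then $X$ is a countable union of independent sets, or $X$ contains a Cantor set any two distinct points of which are related by $H$.
\end{lemma}

\begin{lemma}[restriction]\label{lem:restrict}
Let $K_0\subseteq\R$ be a Cantor set and let $\gamma_0:K_0\to\R^k$ be Lipschitz. Then $\gamma_0$ agrees on some Cantor set $K\subseteq K_0$ with a $C^1$ map $\gamma:\R\to\R^k$.
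\end{lemma}

Below, $\phi(\gamma(x))$ abbreviates the expression $\phi(\gamma_1(x),\dots,\gamma_k(x))$.

\begin{theorem}[failure on a Cantor set]\label{th:cantor}
Let $\phi$ be a Borel primitive that is not $\sigma$-regular. Then there is a unary program $M$, built from $\phi$, unary $C^1$ primitives and one conditional, such that $\sem M\in C^1(\R)$ and $\Fail(M)$ is a Cantor set.
\end{theorem}
\begin{proof}
Let $(f,v):=(\sem\phi,D\phi)$, a pair on $\R^k$. Fix $\eps>0$ such that $\dom f$ is not a countable union of $\eps$-pieces. The set
\[
X:=\{(y,f(y),v(y))\mid y\in\dom f\}\subseteq\R^{2k+1}
\]
is Borel. We name its points by their first coordinate $y$. Note that $y$, $f(y)$ and $v(y)$ are continuous functions on $X$. Relate $y$ and $z$ when
\[
\max\{|E(y,z)|,|E(z,y)|\}>\eps|z-y|.
\]
This relation is symmetric, irreflexive and open, and its independent sets are the $\eps$-pieces. By Lemma~\ref{lem:ogd}, there is a Cantor set $P\subseteq X$ whose distinct points are all related. Passing to a nonempty clopen subset, we may assume that $|v(y)-w|\leq\eps/4$ on $P$, for a fixed $w\in\R^k$.

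Define $u:P\to\R$ by $u(y):=f(y)-w\cdot y$. Take distinct $y,z\in P$, named so that $|E(y,z)|>\eps|z-y|$. Since $u(z)-u(y)=E(y,z)+(v(y)-w)\cdot(z-y)$, we obtain
\[
|u(z)-u(y)|\geq\tfrac{3\eps}4|z-y|.
\]
Thus $u$ is continuous and injective, and $K_0:=u(P)$ is a Cantor set. Moreover, the map $\gamma_0:K_0\to\R^k$ sending $u(y)$ to $y$ is $\frac4{3\eps}$-Lipschitz. Take $K$ and $\gamma$ as in Lemma~\ref{lem:restrict}. Since $K$ has no isolated point, $|\gamma'|\leq\frac4{3\eps}$ on $K$.

Let $g(t):=t+w\cdot\gamma(t)$. This function is $C^1$, and $f\circ\gamma=g$ on $K$ by the definition of $u$. With $\kappa_K$ from (F4), the program
\begin{equation}\label{eq:witness}
M:=\ite{\kappa_K(x)}{\phi(\gamma(x))}{g(x)}
\end{equation}
therefore computes $g$ on all of $\R$. Outside $K$ we have $\delta M=g'$. For $t\in K$ we have $\delta M(t)=v(\gamma(t))\cdot\gamma'(t)$, and so
\[
g'(t)-\delta M(t)=1+\bigl(w-v(\gamma(t))\bigr)\cdot\gamma'(t)\geq1-\frac\eps4\cdot\frac4{3\eps}=\frac23.
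\]
Hence $\Fail(M)=K$.
\end{proof}

The second converse faces a further difficulty. A primitive may be so irregular that it is nowhere differentiable along the offending curve, and then its wrong gradient is not counted as an error. The second case of the proof deals with this.

\begin{theorem}[failure on a set of positive measure]\label{th:fat}
Let $\phi$ be a Borel primitive that is not curve-regular. Then there is a unary program $M$, built from $\phi$, conservative primitives and one conditional, such that $\sem M\in C^1(\R)$ and $\Fail(M)$ has positive measure.
\end{theorem}
\begin{proof}
Let $\gamma$ be a $C^1$ curve along which curve-regularity fails. Set $h:=\sem\phi\circ\gamma$ and $d:=(D\phi\circ\gamma)\cdot\gamma'$. For $g\in C^1(\R)$, let $A_g:=\{t\in\dom h\mid h(t)=g(t)\}$, a Borel set.

\emph{Case 1: for some $g\in C^1(\R)$, the set $\{t\in A_g\mid d(t)\neq g'(t)\}$ is not null.} Choose a compact subset $K$ of it with positive measure. The program \eqref{eq:witness} computes $g$ and fails exactly on $K$.

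\emph{Case 2: for every $g\in C^1(\R)$, we have $d=g'$ almost everywhere on $A_g$.} Choose a countable $G\subseteq C^1(\R)$ maximizing the Gaussian measure of $\bigcup_{g\in G}A_g$; the union of a maximizing sequence will do. Let $B:=\dom h\setminus\bigcup_{g\in G}A_g$. By maximality, $B\cap A_g$ is null for every $g\in C^1(\R)$. The set $B$ is not null, for otherwise $G$ would witness curve-regularity along $\gamma$. By Lusin's theorem, there is a compact $K\subseteq B$ of positive measure such that $h|_K$ is continuous. Its graph $\Gamma:=\{(t,h(t))\mid t\in K\}$ is compact.

We claim that every absolutely continuous curve $(\alpha,\beta)$ in $\R^2$ satisfies
\begin{equation}\label{eq:vertical}
\alpha'(t)=0\quad\text{for almost every $t$ such that }(\alpha(t),\beta(t))\in\Gamma.
\end{equation}
By (F1), it suffices to treat $\alpha,\beta\in C^1(\R)$. Write the open set $\{\alpha'\neq0\}$ as a countable union of nondegenerate compact intervals $I$. For each of them, $\alpha|_I$ has a Lipschitz inverse and $\beta\circ(\alpha|_I)^{-1}$ extends to some $g\in C^1(\R)$. If $t\in I$ and $(\alpha(t),\beta(t))\in\Gamma$, then $\alpha(t)$ lies in the null set $K\cap A_g$. So these $t$ form a null set, which proves the claim.

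Let $\psi$ be the binary primitive with $\sem\psi=0$ and with $D\psi$ equal to $(1,0)$ on $\Gamma$ and to $(0,0)$ elsewhere. The field $z\mapsto\{(0,0),D\psi(z)\}$ is bounded and has closed graph. By \eqref{eq:vertical}, it is conservative for the zero function, so $\psi$ is conservative. The program
\[
M:=\ite{\kappa_K(x)}{\psi(x,\phi(\gamma(x)))}{0}
\]
computes the zero function on $\R$, whereas $\delta M=1$ on $K$.
\end{proof}

\begin{remark}
If $\sem\phi$ is locally Lipschitz on $\R^k$, then (F1) excludes Case~2, and $C^1$ primitives suffice in Theorem~\ref{th:fat}.
\end{remark}

Theorems~\ref{th:thin}, \ref{th:null}, \ref{th:cantor} and~\ref{th:fat} together give the characterizations announced in the Introduction.

\begin{corollary}\label{cor:main}
Let $\mathbf F$ be a library of Borel primitives.
\begin{enumerate}
\item If $\mathbf F$ contains the unary $C^1$ functions, then the following are equivalent:
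\begin{itemize}
\item $\Fail(M)$ is thin for every program $M$ over $\mathbf F$;
\item $\Fail(M)$ is countable for every unary program $M$ over $\mathbf F$;
\item every primitive of $\mathbf F$ is $\sigma$-regular.
\end{itemize}
\item If $\mathbf F$ contains the conservative primitives, then $\Fail(M)$ is null for every program $M$ over $\mathbf F$ if and only if every primitive of $\mathbf F$ is curve-regular.
\end{enumerate}
\end{corollary}

We end with the smallest library. As in \cite{MP}, \emph{minimal} \PCF\ has addition and multiplication as its only primitives.

\begin{theorem}[errors of minimal programs]\label{th:minimal}
For $S\subseteq\R^n$, the following are equivalent:
\begin{enumerate}
\item $S\subseteq\Fail(M)$ for some program $M$ of minimal \PCF;
\item there are a locally closed set $C\supseteq S$ and a finitely generated subring $A\subseteq\R$ such that every point of $C$ is a zero of a nonzero polynomial of $A[x_1,\dots,x_n]$.
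\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1). Then (2) follows from Proposition~\ref{prop:border}, taking for $A$ the ring generated by the numerals of $M$.

Assume (2). Write $C=U\setminus W$ with $U,W$ open, and $A=\mathbb Z[c_1,\dots,c_m]$. Effectively enumerate the integer polynomials in $m+n$ variables and substitute the $c_i$ for the first $m$ variables. This lists $A[x_1,\dots,x_n]$ as $(p_j)_{j\geq0}$. Let $(B_j)_{j\geq0}$ effectively enumerate the open balls with rational center and radius, and let $J:=\{j\mid B_j\subseteq W\}$.

Minimal \PCF\ computes all recursive functions on the integers. It can decide $x\in B_j$ by clearing denominators. It can also decide $j\in J$ from the numeral $\sum_{j\in J}4^{-j-1}$, whose digits are extracted by repeatedly multiplying by $4$ and subtracting $1$ when the result is at least $1$. So there is a minimal program $M$ that does the following for $j=0,1,2,\dots$:
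\begin{itemize}
\item if $p_j(x)=0$ and $|\nabla p_j(x)|^2>0$, return $p_j(x)$, evaluated by a routine whose branching depends only on $j$;
\item otherwise, if $j\in J$ and $x\in B_j$, return $0$;
\item otherwise, go on to $j+1$.
\end{itemize}
This program terminates on $W$, and it can only return the value $0$.

Let $r\in C$, and take a nonzero polynomial over $A$ of least degree vanishing at $r$. It is not constant, so one of its partial derivatives is a nonzero polynomial over $A$ of smaller degree, which cannot vanish at $r$. Hence $M$ terminates at $r$. Since $r\notin W$, it does so through the first clause, for some $j$. The corresponding trace ends in an expression denoting the polynomial $p_j$, so $\delta M(r)=\nabla p_j(r)\neq0$.

We have shown that $\sem M$ is defined and zero on the open set $U$, and that $\delta M\neq0$ on $C\subseteq U$. Therefore $C\subseteq\Fail(M)$.
\end{proof}

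For example, $\mathbb Q$ is a quasivariety of minimal \PCF, but no minimal program fails on all of it, because a dense locally closed set is open.

\section{Discussion and Perspectives}\label{s:disc}

\paragraph{On the sharpness of thinness.}
The conclusion of Theorem~\ref{th:thin} is optimal, because every thin set $Z$ equals $\Fail(M)$ for some program with $\sigma$-regular primitives. To see this, fix for each $m\geq1$ a countable cover of $Z$ by $\frac1m$-Lipschitz hypersurfaces, each with its unit vector. For $x\in Z$, choose a member $H_m(x)$ containing $x$, with unit vector $\nu_m(x)$, and let $v(x)$ be a cluster point of $(\nu_m(x))_m$. Set $v:=0$ outside $Z$.

Given $\eps>0$, assign to each $x\in Z$ some $m\geq2/\eps$ with $|\nu_m(x)-v(x)|\leq\eps/2$. Two points with the same $m$ and the same $H_m$ satisfy $|v(x)\cdot(y-x)|\leq\eps|y-x|$. So $(0,v)$ is $\sigma$-regular. If $\phi$ denotes this primitive, then $\phi(x_1,\dots,x_n)$ fails exactly on $Z$.

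\paragraph{Beyond AD.}
Errors of codimension one cannot be avoided by changing the transformation. Consider the minimal program $M(x,y)$ that returns $0$ if $x=0$, and otherwise returns
\[
x\sum_{0\leq j\leq1/|x|}2^{-j^2}y^j.
\]
The series $\vartheta(y):=\sum_{j\geq0}2^{-j^2}y^j$ converges locally uniformly, so $\sem M$ is differentiable at every point $(0,y)$, with gradient $(\vartheta(y),0)$. By Proposition~\ref{prop:trace}, the values of any minimal program on the line $x=0$ are given by countably many polynomials in $y$. Each of them agrees with $\vartheta$ at only countably many points, since $\vartheta$ is entire and not a polynomial. So every minimal program meant to compute $\partial_1\sem M$ is wrong or undefined at all but countably many points of this line.

\paragraph{Evaluation strategies.}
We have worked with unrestricted reduction. By confluence, restricting to a strategy can only shrink $\dd(M)$, and it changes no result that is reached. Theorem~\ref{th:thin} and the bound on $\Fail(M)$ in Theorem~\ref{th:null} therefore hold for every strategy under which $\grad(M)$ terminates wherever $M$ does. The usual strategies are discussed in \cite[Sect.~2.2]{MP}.

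\paragraph{Smaller libraries.}
The converses in Corollary~\ref{cor:main} use auxiliary primitives, and we do not claim that our conditions are necessary for a library that lacks them. In particular, we leave open which primitives preserve thin soundness when the auxiliary functions must be $C^\infty$ or analytic.

\appendix

\section{Proofs of Section~\ref{s:pcf}}\label{a:prim}

We use twice the standard fact that a real-valued Lipschitz function on a subset of a Euclidean space extends to the whole space with the same constant.

\begin{proof}[Proof of Lemma~\ref{lem:closure}]
For gluing of $\sigma$-regular pairs, intersect the $\eps$-pieces of each member of the family with the set where that member agrees with the glued pair. For gluing of curve-regular pairs, take the union of the countable sets $G$ provided by the members.

Now let $(h,w)$ be the composite of $(f,v)$ with $(f_1,w_1),\dots,(f_k,w_k)$, and let $F=(f_1,\dots,f_k)$.

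Suppose that these pairs are $\sigma$-regular, and fix $\eps>0$. The domain of $h$ is the union over integers $N\geq1$ of the sets $Y_N$ on which $|v\circ F|\leq N$ and all $|w_i|\leq N$. Given $N$, let $\eta:=\min\{1,\eps/(k(2N+1))\}$. Then $Y_N$ is covered by countably many sets
\[
Y_N\cap A_1\cap\dots\cap A_k\cap F^{-1}(B),
\]
where $A_i$ is an $\eta$-piece of $(f_i,w_i)$ and $B$ is an $\eta$-piece of $(f,v)$. For $x,y$ in such a set, $|F(y)-F(x)|\leq k(N+1)|y-x|$. Therefore
\begin{align*}
|h(y)-h(x)-w(x)\cdot(y-x)|
&\leq\eta|F(y)-F(x)|+N\sum_i|f_i(y)-f_i(x)-w_i(x)\cdot(y-x)|\\
&\leq\eta k(2N+1)|y-x|\leq\eps|y-x|.
\end{align*}

Suppose instead that the pairs are curve-regular. Fix a $C^1$ curve $\gamma$, and let $G_i$ be the countable set provided for $(f_i,w_i)$ along $\gamma$. Every $\rho\in G_1\times\dots\times G_k$ is a $C^1$ curve in $\R^k$. Let $G_\rho$ be the countable set provided for $(f,v)$ along $\rho$, and discard the countably many exceptional null sets involved. For each remaining $t\in\gamma^{-1}(\dom h)$, there is a $\rho$ with $\rho(t)=F(\gamma(t))$ and $\rho_i'(t)=w_i(\gamma(t))\cdot\gamma'(t)$ for all $i$. There is then a $g\in G_\rho$ with
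\[
g(t)=f(\rho(t))=h(\gamma(t)),\qquad g'(t)=v(\rho(t))\cdot\rho'(t)=w(\gamma(t))\cdot\gamma'(t).
\]
So the countable set $\bigcup_\rho G_\rho$ is as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:unique}]
Let $u:=v-w$. The intersection of an $\eta$-piece of $(f,v)$ with an $\eta$-piece of $(f,w)$ is a $2\eta$-piece of $(0,u)$, so this last pair is $\sigma$-regular on $\dom f$.

Fix $\eps\in(0,1]$. Cover $\{u\neq0\}$ by countably many sets $Y$, each having an integer $N$ and a unit vector $\nu$ such that $|u|\geq1/N$ and $\bigl|u/|u|-\nu\bigr|\leq\eps/4$ on $Y$. Cover each $Y$ by countably many $\frac\eps{4N}$-pieces $A\subseteq Y$ of $(0,u)$. For $x,y\in A$,
\[
|\nu\cdot(y-x)|\leq\frac{|u(x)\cdot(y-x)|}{|u(x)|}+\frac\eps4|y-x|\leq\frac\eps2|y-x|.
\]
Let $\Pi$ be the orthogonal projection onto $\nu^\perp$. Then $|\Pi(y-x)|\geq|y-x|/2$, and so $|\nu\cdot(y-x)|\leq\eps|\Pi(y-x)|$. Thus $A$ is the graph of an $\eps$-Lipschitz function on $\Pi(A)$. Extending that function to $\nu^\perp$ gives an $\eps$-Lipschitz hypersurface containing $A$.
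\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:point}]
Fix $\eps>0$. Assign the following data to each $x\in\dom f$:
\begin{itemize}
\item one of (a), (b), (c) that holds at $x$;
\item an integer $j\geq1$ such that, for all $y\in\dom f$ with $|y-x|<1/j$, the $o(|y-x|)$ term in that condition is at most $\eps|y-x|$ in absolute value;
\item a rational ball of diameter less than $1/j$ containing $x$;
\item a rational ball of diameter at most $\eps$ containing $v(x)$.
\end{itemize}
There are countably many possible data, so it suffices to show that the points sharing the same data form a $2\eps$-piece. Let $x,y$ be two such points.

In case (c), the condition at $y$ gives $|E(x,y)|\leq\eps|y-x|$. In case (a), both $E(x,y)$ and $E(y,x)$ are at least $-\eps|y-x|$, while
\[
E(x,y)+E(y,x)=(v(y)-v(x))\cdot(y-x)\leq\eps|y-x|.
\]
Hence $|E(x,y)|\leq2\eps|y-x|$. Case (b) is symmetric.
\end{proof}

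\begin{proof}[Proof of Lemma~\ref{lem:incl}]
Let $(f,v)$ be a pair and $\gamma$ a $C^1$ curve. Set $h:=f\circ\gamma$ and $d:=(v\circ\gamma)\cdot\gamma'$. If $(f,v)$ is conservative, then $h$ is locally Lipschitz with $h'=d$ almost everywhere, and (F1) provides the required set $G$.

If $(f,v)$ is $\sigma$-regular, then so is $(h,d)$, by Lemmas~\ref{lem:closure} and~\ref{lem:point}. Intersecting its $1$-pieces with the sets $\{|d|\leq N\}$, we cover $\dom h$ by countably many sets on which $h$ is Lipschitz. Extend each restriction to $\R$ and apply (F1). This gives a countable $G\subseteq C^1(\R)$ such that the sets $\{h=g\}$, for $g\in G$, cover almost all of $\dom h$. On $\{h=g\}$, both $(h,d)$ and $(h,g')$ are $\sigma$-regular. By Lemma~\ref{lem:unique}, $d=g'$ on that set with countably many exceptions.
\end{proof}

\section{Proofs of Section~\ref{s:unsound}}\label{a:unsound}

Here $a$ ranges over finite binary words, and $|a|$ is the length of $a$.

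\begin{proof}[Proof of Lemma~\ref{lem:ogd}]
We recall the standard argument. Call a subset of $X$ \emph{small} if it is a countable union of independent sets, and assume that $X$ is not small. Being Borel, $X$ is the image of a complete separable metric space $\mathcal N$ under a continuous map $q$ \cite[Theorem~13.7]{Kec}. We may take the metric to be bounded by $1$.

Let $O$ be the union of all open subsets of $\mathcal N$ with small image. Countably many of them suffice to cover $O$, so $q(O)$ is small and the closed set $Y:=\mathcal N\setminus O$ is nonempty. If $U$ is open and meets $Y$, then $q(U\cap Y)$ is not independent, since otherwise $q(U)$ would be small. So every nonempty relatively open subset of $Y$ contains two points whose images are related.

Since $H$ is open and $q$ is continuous, we can recursively choose nonempty relatively open sets $V_a\subseteq Y$ of diameter at most $2^{-|a|}$ such that
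\[
\overline{V_{a0}}\cup\overline{V_{a1}}\subseteq V_a,\qquad q(V_{a0})\times q(V_{a1})\subseteq H.
\]
Each infinite binary word determines a point of $Y$, and applying $q$ gives a continuous map $\{0,1\}^{\mathbb N}\to X$. It sends distinct words to related points, which are distinct because $H$ is irreflexive. Its image is the required Cantor set.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:restrict}]
Open sets are taken relative to $K_0$. For distinct $s,t\in K_0$, let $\Delta(s,t):=(\gamma_0(t)-\gamma_0(s))/(t-s)$. This function is continuous, symmetric and bounded. Say that a compact $Q\subseteq\R^k$ is \emph{persistent} in a nonempty open set $U$ if every nonempty open subset of $U$ contains distinct $s,t$ with $\Delta(s,t)\in Q$. Since $K_0$ has no isolated point, a large ball is persistent in $K_0$.

If a finite union $Q_1\cup\dots\cup Q_l$ of compact sets is persistent in $U$, then some $Q_i$ is persistent in some nonempty open subset of $U$. Otherwise, shrinking $U$ once for each $i$ would give a nonempty open set on which $\Delta$ avoids the whole union.

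We construct nonempty open sets $U_a$ and compact sets $Q_a$, both of diameter at most $2^{-|a|}$, such that:
\begin{itemize}
\item $Q_a$ is persistent in $U_a$, and $Q_{a0},Q_{a1}\subseteq Q_a$;
\item $U_{a0}$ and $U_{a1}$ have disjoint closures contained in $U_a$;
\item $\operatorname{dist}(\Delta(s,t),Q_a)\leq2^{-|a|}$ for all $s\in U_{a0}$ and $t\in U_{a1}$.
\end{itemize}
The observation on finite unions provides the sets for the empty word. Given $U_a$ and $Q_a$, pick distinct $s,t\in U_a$ with $\Delta(s,t)\in Q_a$. Sufficiently small neighborhoods $V_0$ of $s$ and $V_1$ of $t$ satisfy the diameter bound and the last two conditions, and $Q_a$ is persistent in each. Write $Q_a$ as a finite union of compact sets of diameter at most $2^{-|a|-1}$. Applying the observation in $V_i$ gives $U_{ai}\subseteq V_i$ and $Q_{ai}$.

The set $K:=\bigcap_m\bigcup_{|a|=m}\overline{U_a}$ is a Cantor set. For $t\in K$, let $p(t)$ be the unique point common to all $Q_a$ with $t\in U_a$. If $s,t\in K$ are distinct and $a$ is the longest word with $s,t\in U_a$, then
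\[
|p(s)-p(t)|\leq2^{-|a|},\qquad|\Delta(s,t)-p(s)|\leq2^{1-|a|}.
\]
At each level the sets $\overline{U_a}$ are finitely many disjoint compact sets, so $|a|\to\infty$ uniformly as $|s-t|\to0$. By (F3), $\gamma_0|_K$ has a $C^1$ extension.
\end{proof}

\end{document}
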